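\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{notation}{Notation}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\DeclareMathOperator{\depth}{depth}
\newcommand{\cR}{\mathcal R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\cD}{\mathcal D}
\newcommand{\AR}{\mathcal{AR}}
\newcommand{\res}{\mathord{\upharpoonright}}

\title{Local Ramsey theory. A direct approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Di Prisco, Mijares and Nieto that the $\cH$-Baire and the $\cH$-Ramsey subsets of a topological Ramsey space coincide when $\cH$ is a semiselective coideal. We diagonalize once, with respect to a single property, and show that the resulting element of $\cH$ is already homogeneous. Galvin's lemma is not needed and becomes a corollary. We also supply the passage from the empty stem to arbitrary stems, which the original proof omits.
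\end{abstract}

\maketitle

\section{Introduction}

Let $\cR$ be a topological Ramsey space, with basic neighborhoods $[a,A]$, and let $\cH\subseteq\cR$ be a coideal. Given $\cX\subseteq\cR$, call a neighborhood homogeneous if it lies inside $\cX$ or inside its complement. The set $\cX$ is $\cH$-\emph{Baire} if each nonempty $[a,A]$ with $A\in\cH$ contains a nonempty homogeneous $[b,B]$ with $B\in\cH$. It is $\cH$-\emph{Ramsey} if one can always take $b=a$ and $B\in\cH\cap[a,A]$.

For infinite sets of integers, the comparison of these properties goes back to Galvin and Prikry \cite{GP} and Ellentuck \cite{El}; a short proof of Ellentuck's theorem is given by Matet in \cite{Mat}. Mathias \cite{Ma} localizes the Ramsey property to selective coideals, and Farah \cite{Fa} identifies semiselectivity as the condition under which the two local properties agree. Di Prisco, Mijares and Nieto \cite[Theorem 3.12]{DMN} carry this agreement over to the spaces axiomatized by Todorcevic \cite{To}. They use the combinatorial forcing of \cite{NW,GP}, which works in two rounds: one diagonalization decides all finite approximations, and a second one propagates rejection. This gives a local Galvin lemma, which is then applied twice after a further diagonalization, so that semiselectivity is used five times. The same two rounds occur in \cite[Section 4.3]{To} and \cite{CDM}, and the recent paper \cite{Yu} relies on the former.

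In this work the two rounds are merged. The usual reason for separating them is that the sets diagonalized in the second round are only known to be dense once the first is over. But a property can be \emph{decided} before it is known to hold densely. We therefore decide the property ``homogeneous, or all one-step extensions are rejected'' at the outset, and use the resulting $B$ itself to check that it always holds. Nothing has to be shrunk afterwards. Rejection, and its propagation by the pigeonhole principle, are the classical ideas of \cite{NW,GP}. What we have not found elsewhere is this way of dispensing with the second round. For $a=\emptyset$, the case written out in \cite{DMN}, the whole argument consists of Lemma \ref{empty} and the proof of Theorem \ref{main}, and it uses semiselectivity once.

Two points left implicit in \cite{DMN} are made explicit here. First, $\cH$ must meet every nonempty $[a,A]$ with $A\in\cH$. This is used in \cite{DMN}, and without it no set at all is $\cH$-Ramsey (Remark \ref{necessary}). Second, the diagonalizations provided by semiselectivity need not keep a prescribed stem $a$, so the assumption $a=\emptyset$ requires a justification. We give one, which is independent of $\cX$. With it, the proof for an arbitrary stem uses semiselectivity twice in all.

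Section \ref{spaces} recalls the axioms. Section \ref{semi} contains the proof of the theorem, Section \ref{stems} treats nonempty stems, and Section \ref{apps} derives some consequences. We work in ZFC and quote no partition theorem.

\section{Topological Ramsey spaces}\label{spaces}

The framework is that of \cite{To}, in the notation of \cite{DMN}.

\subsection{Approximations and axioms}
Let $\leq$ be a quasi order on a set $\cR$, and let $r$ map $\mathbb N\times\cR$ onto a set $\AR$. Write $r_n(A)=r(n,A)$.

\medskip\noindent\textbf{(A.1)} Always $r_0(A)=\emptyset$. The sequence $(r_n(A))_n$ determines $A$. If $r_n(A)=r_m(B)$, then $n=m$ and $r_i(A)=r_i(B)$ for $i<n$.

\medskip
For $a=r_n(A)$ put $|a|=n$, and write $a\sqsubseteq r_m(A)$ when $n\leq m$. Let
\[
[a,A]=\{B\leq A: r_{|a|}(B)=a\},\qquad [n,A]=[r_n(A),A],\qquad \AR\res A=\{a:[a,A]\neq\emptyset\}.
\]

\noindent\textbf{(A.2)} There is a quasi order $\leq_{fin}$ on $\AR$ in which each element has finitely many predecessors, and such that $A\leq B$ iff $\forall n\,\exists m\ r_n(A)\leq_{fin}r_m(B)$. If $c\sqsubseteq a\leq_{fin}b$, then $c\leq_{fin}d$ for some $d\sqsubseteq b$.

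\medskip
For $a\in\AR\res A$, let $\depth_A(a)$ be the least $n$ with $a\leq_{fin}r_n(A)$, and let
\[
S(a,A)=\{r_{|a|+1}(B):B\in[a,A]\},\qquad \AR\res[a,A]=\{b\in\AR\res A:a\sqsubseteq b\}.
\]
In the next two axioms $n=\depth_A(a)$.

\medskip\noindent\textbf{(A.3)} If $B\in[n,A]$, then $[a,B]\neq\emptyset$. If $B\in[a,A]$, then $[a,A']\subseteq[a,B]$ for some $A'\in[n,A]$.

\medskip\noindent\textbf{(A.4)} For each $\mathcal O\subseteq\AR$ there is $B\in[n,A]$ with $S(a,B)$ contained in or disjoint from $\mathcal O$.

\medskip
Throughout, $(\cR,\leq,r)$ satisfies (A.1)--(A.4) and is \textbf{metrically closed}, that is, closed in $\AR^{\mathbb N}$ with $\AR$ discrete.

\subsection{Depth and fusion}
The following standard facts come straight from the axioms.
\begin{itemize}
\item[(F1)] Only finitely many $b\in\AR\res A$ have a given depth in $A$, and $b\sqsubseteq c$ implies $\depth_A(b)\leq\depth_A(c)$. This is (A.2).
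\item[(F2)] If $B\in[n,A]$ and $j\leq n$, then the members of $\AR\res B$ of depth $j$ in $B$ are exactly the members of $\AR\res A$ of depth $j$ in $A$. This follows from (A.1) and the first part of (A.3).
\item[(F3)] If $(n_k)$ is nondecreasing and unbounded and $A_{k+1}\in[n_k,A_k]$ for all $k$, then $(A_k)$ has a limit which belongs to every $[n_k,A_k]$. The limit exists because $\cR$ is closed, and it is below each $A_k$ by (A.2).
\end{itemize}

\section{Semiselectivity and the Ramsey property}\label{semi}

The next three definitions are those of \cite{DMN}.

\begin{defn}\label{coideal}
A set $\cH\subseteq\cR$ is a \textbf{coideal} if the following hold for all $A\in\cH$ and $a\in\AR\res A$, where $n=\depth_A(a)$.
\begin{itemize}
\item[(a)] If $A\leq B$, then $B\in\cH$.
\item[(b)] If $B\in\cH$, $B\leq A$ and $[a,B]\neq\emptyset$, then $\emptyset\neq[a,A']\subseteq[a,B]$ for some $A'\in\cH\cap[n,A]$.
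\item[(c)] For each $\mathcal O\subseteq\AR$ there is $B\in\cH\cap[n,A]$ with $S(a,B)$ contained in or disjoint from $\mathcal O$.
\end{itemize}
(We have left out one clause which is a special case of (A.3).)
\end{defn}

\begin{defn}
A set $\cD\subseteq\mathcal S$ is \textbf{dense open} in $\mathcal S\subseteq\cH$ if it is downward closed in $\mathcal S$ and has an element below each element of $\mathcal S$. A coideal $\cH$ is \textbf{semiselective} if the following holds. Suppose $A'\leq A$ are in $\cH$, and $\cD_b$ is dense open in $\cH\cap[\depth_A(b),A]$ for each $b\in\AR\res A$. Then there is $B\leq A'$ in $\cH$, called a \textbf{diagonalization}, such that for each $b\in\AR\res B$ we have $[b,B]\subseteq[b,A_b]$ for some $A_b\in\cD_b$.
\end{defn}

\begin{notation}
A \textbf{pair} is a couple $(b,B)$ with $B\in\cH$ and $b\in\AR\res B$. Its \textbf{refinements} are the pairs $(b,C)$ with $C\in\cH\cap[b,B]$. It is \textbf{homogeneous} for $\cX\subseteq\cR$ if $[b,B]\subseteq\cX$ or $[b,B]\subseteq\cX^c$.
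\end{notation}

\begin{defn}
A set $\cX$ is \textbf{$\cH$-Ramsey} if every pair has a homogeneous refinement. It is \textbf{$\cH$-Baire} if for every pair $(a,A)$ there is a homogeneous pair $(b,B)$ with $[b,B]\subseteq[a,A]$.
\end{defn}

As is done tacitly in \cite{DMN} (see Lemma 3.8(4) there), we understand coideals to satisfy
\begin{equation}\tag{$*$}
\cH\cap[a,A]\neq\emptyset\quad\text{for every pair }(a,A).
\end{equation}
This says just that the $\cH$-Baire set $\cR$ is $\cH$-Ramsey, so it excludes no case in which the theorem could be true. From now on $\cH$ is a semiselective coideal. Repeated use of (c), followed by $(*)$, gives the pigeonhole principle in this form:
\begin{itemize}
\item[(PH)] Given a pair $(b,B)$ and a finite partition of $S(b,B)$, there is a refinement $(b,C)$ with $S(b,C)$ inside one piece.
\end{itemize}

\begin{defn}
A property $P$ of pairs is \textbf{hereditary} if it passes from $(b,B)$ to every pair $(b,C)$ with $[b,C]\subseteq[b,B]$. Given such a $P$ and a pair $(b,B)$, we say that $B$ \textbf{decides} $b$ if either $(b,B)$ has $P$ or none of its refinements has $P$.
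\end{defn}

Deciding is itself hereditary. Moreover,
\begin{equation}\label{dense}
\text{for every pair $(b,B)$, some $B'\in\cH\cap[\depth_B(b),B]$ decides $b$.}
\end{equation}
Indeed, if $B$ does not decide $b$, apply Definition \ref{coideal}(b) to a refinement which has $P$.

\begin{lem}\label{empty}
If $P$ is hereditary and $A\in\cH$, then some $B\leq A$ in $\cH$ decides every $b\in\AR\res B$.
\end{lem}

\begin{proof}
By \eqref{dense} and heredity, the members of $\cH\cap[\depth_A(b),A]$ which decide $b$ form a dense open subset $\cD_b$. Take any diagonalization $B\leq A$ in $\cH$ and use heredity again.
\end{proof}

The same holds over any stem. We derive this from Lemma \ref{empty} in Section \ref{stems}.

\begin{lem}\label{stem}
If $P$ is hereditary and $(a,A)$ is a pair, then some $B\in\cH\cap[a,A]$ decides every $b\in\AR\res[a,B]$.
\end{lem}

We can now prove the main result.

\begin{thm}[Di Prisco, Mijares, Nieto; \cite{DMN}]\label{main}
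Let $\cH\subseteq\cR$ be a semiselective coideal. A set $\cX\subseteq\cR$ is $\cH$-Ramsey if and only if it is $\cH$-Baire.
\end{thm}

\begin{proof}
An $\cH$-Ramsey set is $\cH$-Baire by definition. Let $\cX$ be $\cH$-Baire and fix a pair $(a,A)$. Call a pair \emph{bad} if it has no homogeneous refinement. By $(*)$, a bad pair is not homogeneous. Both notions are hereditary, and hence so is the following property $P$ of $(b,B)$:
\[
(b,B)\text{ is homogeneous,}\quad\text{or}\quad (c,B)\text{ is bad for every }c\in S(b,B).
\]
Take $B\in\cH\cap[a,A]$ as in Lemma \ref{stem}. We show that $(a,B)$ is homogeneous. Below, $b$ ranges over $\AR\res[a,B]$.

\smallskip
(i) \emph{Each $(b,B)$ is homogeneous or bad.} Suppose it has a homogeneous refinement $(b,C)$. This refinement has $P$, so $(b,B)$ has $P$. For $c=r_{|b|+1}(C)$, the pair $(c,C)$ is a homogeneous refinement of $(c,B)$. So the second alternative of $P$ fails, and $(b,B)$ is homogeneous.

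\smallskip
(ii) \emph{Each $(b,B)$ has $P$.} By (i), we can partition the elements $c$ of $S(b,B)$ according to whether $[c,B]\subseteq\cX$, or $[c,B]\subseteq\cX^c$, or $(c,B)$ is bad. Let $(b,C)$ be given by (PH). In the first two cases $(b,C)$ is homogeneous, because $[b,C]\subseteq\bigcup_{c\in S(b,C)}[c,B]$. In the third, $(c,C)$ is bad for every $c\in S(b,C)$. Thus $(b,C)$ has $P$, and since $B$ decides $b$, so does $(b,B)$.

\smallskip
Suppose $(a,B)$ is not homogeneous. It is then bad by (i), and by (ii) and induction on $|b|$ every $(b,B)$ is bad. Since $\cX$ is $\cH$-Baire, there is a homogeneous pair $(d,D)$ with $[d,D]\subseteq[a,B]$. Pick $C\in\cH\cap[d,D]$ and let $b=r_k(C)$, where $k=\max\{|a|,|d|\}$. Then $(b,C)$ is a homogeneous refinement of $(b,B)$, a contradiction.
\end{proof}

\begin{rem}\label{necessary}
Condition $(*)$ is automatic for coideals on $\mathbb N$, but it does not follow from the other abstract conditions. Let $\cR=\{A,B_0,B_1\}$, with $B_0,B_1$ incomparable and below $A$. For $n\geq1$ let $r_n(X)=(X,n)$, and declare $r_n(X)\leq_{fin}r_n(Y)$ for all $n$ and all $X\leq Y$. Put $\cH=\{A,B_0\}$. Neighborhoods with nonempty stem have at most one point, and for the empty stem the pigeonhole principles are witnessed by minimal elements. So (A.1)--(A.4) and (a)--(c) hold. Also $B_0$ diagonalizes every collection. Yet $[r_1(B_1),A]=\{B_1\}$ misses $\cH$, and so no set is $\cH$-Ramsey. Hence the statement in \cite{DMN} has to be read with $(*)$.
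\end{rem}

\section{Diagonalizing over a stem}\label{stems}

When $\cH=\cR$, Lemma \ref{stem} is the usual fusion argument (see \cite{To,Yu}). In general the limit of a fusion sequence may fall outside $\cH$. We prevent this by keeping it above an element $C$ of $\cH$. The sequence is attached to $C$ by always taking least witnesses, a variant of the familiar use of maximal antichains in distributivity arguments.

\begin{proof}[Proof of Lemma \ref{stem}]
Say that $B\in\cH$ \emph{decides level $j$} if it decides all $b\in\AR\res B$ of depth $j$ in $B$. By (F2), this passes to all members of $\cH\cap[j,B]$. By (F1), (F2) and finitely many uses of \eqref{dense}, for every $B\in\cH$ some member of $\cH\cap[j,B]$ decides level $j$.

Let $n=\depth_A(a)$. It is enough to find $B\in\cH\cap[n,A]$ which decides all but finitely many levels. Indeed, only finitely many $b\in\AR\res[a,B]$ are then undecided. They have depth at least $n$, so \eqref{dense} removes them one at a time without leaving $\cH\cap[n,A]$. After that, any element of $\cH\cap[a,B]$ is as required.

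By (F1), fix $N$ such that all members of $\AR\res A$ of length $N$ have depth at least $n$ in $A$. Well-order $\cH$ and add a last element $\infty$. For $C\in\cH$ and $k\geq N$ we define $\Phi_k(C)\in\cH\cup\{\infty\}$. Let $\Phi_N(C)=A$ if $C\leq A$. If $\Phi_k(C)\neq\infty$, let $m_k$ be the depth of $r_k(C)$ in $\Phi_k(C)$, and let $\Phi_{k+1}(C)$ be the first $E\in\cH\cap[m_k,\Phi_k(C)]$, if there is one, such that
\begin{equation}\label{next}
C\leq E\quad\text{and}\quad E\text{ decides every level $j$ with }m_k\leq j<\depth_E(r_{k+1}(C)).
\end{equation}
In all remaining cases the value is $\infty$.

Suppose that for some $C$ no $\Phi_k(C)$ is $\infty$. By (F1) and (F2), the sequence $(m_k)$ is nondecreasing. It is unbounded, since otherwise infinitely many $r_k(C)$ would have the same depth in a single $\Phi_l(C)$. Let $B\in[n,A]$ be the limit of the $\Phi_k(C)$. Since $r_k(C)\leq_{fin}r_{m_k}(B)$ for all $k\geq N$, (A.2) gives $C\leq B$, and so $B\in\cH$. By \eqref{next}, $B$ decides every level $j\geq m_N$. It remains to find such a $C$.

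\begin{claim}
Let $(c,C)$ be a pair with $|c|=k\geq N$.
\begin{itemize}
\item[(i)] It has a refinement $(c,C')$ such that $\Phi_k$ is constant on $\cH\cap[c,C']$.
\item[(ii)] If $\Phi_k$ has a constant value $F\neq\infty$ on $\cH\cap[c,C]$, then $\Phi_{k+1}(C')\neq\infty$ for some $C'\in\cH\cap[c,C]$.
\end{itemize}
\end{claim}

For (i), we make $\Phi_N,\dots,\Phi_k$ constant in turn. Suppose the functions before $\Phi_i$ are constant on $\cH\cap[c,C]$. Since $i\leq k$, so is $r_i$. Thus, for $C'$ in this set, the only requirement on a candidate $E$ for $\Phi_i(C')$ which depends on $C'$ is $C'\leq E$, and it persists when $C'$ decreases. Choose $C'\in\cH\cap[c,C]$ with $\Phi_i(C')$ earliest in the well-order. Then $\Phi_i$ is constant on $\cH\cap[c,C']$.

For (ii), pass to a refinement so that $C\leq F$, and let $m=\depth_F(c)$. By Definition \ref{coideal}(b), take $E_m\in\cH\cap[m,F]$ with $[c,E_m]\subseteq[c,C]$. For $j\geq m$ choose $E_{j+1}\in\cH\cap[j,E_j]$ deciding level $j$. The limit $E$ of this sequence lies in $[m,F]$, so by (A.3) there is $c'\in S(c,E)$. Let $j=\depth_E(c')\geq m$. By (F2), $c'$ belongs to $\AR\res E_j$ and has depth $j$ there. Pick $C'\in\cH\cap[c',E_j]$. Then $C'\in[c,C]$, and $E_j\in\cH\cap[m,F]$ satisfies \eqref{next} for $C'$. This proves the Claim.

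\smallskip
By (i) and Lemma \ref{empty}, there is $D\leq A$ in $\cH$ such that $\Phi_{|c|}$ is constant on $\cH\cap[c,D]$ for every $c\in\AR\res D$ with $|c|\geq N$. Let $T$ be the set of those $c$ for which the constant is not $\infty$. It contains all $c\in\AR\res D$ of length $N$. By (ii), $S(c,C)$ meets $T$ for every pair $(c,C)$ with $c\in T$ and $C\leq D$. So by (PH) every such pair has a refinement $(c,C')$ with the hereditary property $S(c,C')\subseteq T$. Lemma \ref{empty} now gives $C\leq D$ in $\cH$ such that $S(c,C)\subseteq T$ for all $c\in T\cap\AR\res C$. By induction $r_k(C)\in T$ for all $k\geq N$. Hence no $\Phi_k(C)$ is $\infty$.
\end{proof}

\section{Some consequences}\label{apps}

Requiring the alternative $[b,B]\subseteq\cX^c$ in the definitions of $\cH$-Ramsey and $\cH$-Baire gives the \textbf{$\cH$-Ramsey null} and the \textbf{$\cH$-meager} sets, respectively.

\begin{cor}
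A set is $\cH$-Ramsey null if and only if it is $\cH$-meager.
\end{cor}

\begin{proof}
An $\cH$-meager set is $\cH$-Ramsey by Theorem \ref{main}, and it contains $[a,B]$ for no pair $(a,B)$. The converse is immediate.
\end{proof}

Finally we recover the local Galvin lemma, on which the proof in \cite{DMN} is based.

\begin{cor}[{\cite[Lemma 3.9 and Theorem 3.11]{DMN}}]
Metrically open sets are $\cH$-Ramsey. In particular, given $\mathcal F\subseteq\AR$ and $A\in\cH$, there is $B\leq A$ in $\cH$ such that either $\mathcal F\cap\AR\res B=\emptyset$ or every $C\leq B$ has an approximation in $\mathcal F$.
\end{cor}

\begin{proof}
Let $\cX$ be metrically open and let $(a,A)$ be a pair. Either $[a,A]$ misses $\cX$, or there is $C\in[a,A]\cap\cX$, and then $\emptyset\neq[r_k(C),A]\subseteq[a,A]\cap\cX$ for large $k$. So $\cX$ is $\cH$-Baire and Theorem \ref{main} applies. For the second assertion take $a=\emptyset$ and $\cX=\{C:\exists k\ r_k(C)\in\mathcal F\}$.
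\end{proof}

\end{document}
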